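\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[inner=3cm,outer=3cm,bottom=3.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\kk}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\nn}{\mathfrak{N}}
\newcommand{\SSS}{\widetilde{S}}
\newcommand{\Sh}{\widehat{S}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\sat}{\mathrm{sat}}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\grade}{grade}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
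\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The degree of a rational map from one saturated power]{The degree of a multi-graded rational map from a single saturated power}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the degree of a generically finite multi-graded rational map can be read from one graded piece of its saturated special fiber ring. The index of this piece is a projective degree of the map, and this bound is optimal. As a consequence we obtain a birationality criterion with no normality hypothesis. We also treat maps with positive-dimensional fibers. For these the ring describes the Stein factorization of the graph, and in characteristic zero we give an effective bound of optimal order in terms of a product of two projective degrees.
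\end{abstract}

\maketitle

\section{Introduction}

The blow-up algebras of the base ideal of a rational map have long been used to compute its degree and to test its birationality (see e.g.~\cite{HKS,DHS}). Let $\FF:X\dashrightarrow Y$ be a dominant rational map from a multi-projective variety, with base ideal $I$ generated in multi-degree $\dd$, and let $S$ be the coordinate ring of $Y$. Bus\'e, Cid-Ruiz and D'Andrea introduced the \emph{saturated special fiber ring} $\SSS=\bigoplus_n[(I^n)^{\sat}]_{n\cdot\dd}$. Their main theorem \cite[Theorem 2.4]{BCD} assumes $\dim(Y)=\dim(X)$. It states that $\Proj(\SSS)$ is finite over $Y$ and birational to $X$, that $e(\SSS)=\deg(\FF)\,e(S)$, and that, for $S$ integrally closed, $\FF$ is birational if and only if $\SSS=S$. The multiplicity of $\SSS$ was then computed for several classes of ideals \cite{CR,CM}, and the theory was extended to families \cite{CS} and to multi-projective targets \cite{CCM}.

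These statements involve all the powers of $I$. The first power is enough in special cases, such as \cite[Theorem 3.16]{BCD}, and the generators of $\SSS$ can be bounded once a resolution of the Rees algebra is known \cite[Remark 2.8]{BCD}. We know of no earlier a priori answer to the question of which power has to be saturated. In this paper we give one, and we also remove the hypothesis $\dim(Y)=\dim(X)$.

\medskip

Our main result is Theorem~\ref{thm:main}. For a generically finite map over any field, the piece of degree $n$ alone determines $\deg(\FF)$ as soon as $n$ reaches an explicit projective degree of $\FF$. For a map $\PP^r\dashrightarrow\PP^r$ this number is the degree $h$ of the preimage of a general line, and the theorem gives
$$
\FF \text{ is birational}\quad\Longleftrightarrow\quad [(I^h)^{\sat}]_{hd}=[I^h]_{hd}.
$$
For all $r\ge3$ and $h\ge4$, no smaller exponent works (Example~\ref{ex:h}). In terms of the degrees of the defining forms, the optimal exponent is $d-1$ for plane maps of degree $d$, and it is $d^r$ for maps of bi-degree $(d,e)$ on $\PP^r\times\PP^1$ with $2\le e\le d/r$ (Corollary~\ref{cor:optimal}).

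For forms of degree $d$ on $\PP^r$, we place the optimal exponent between $(d-1)d^{r-2}$ and $d^{r-1}-1$. The lower value is the correct one among maps with $\SSS$ Cohen--Macaulay in characteristic zero (Theorem~\ref{thm:Pr}). Without that assumption, we do not determine the exact value for $r\ge3$.

\medskip

For an arbitrary dominant map, we identify $\Proj(\SSS)$ with the Stein factorization of the graph (Theorem~\ref{thm:stein}). This part is formal, and close to the proof in \cite{BCD}. Its effective form is harder. In characteristic zero we bound the required exponent by $3(\dim(X)+1)$ times a product of two projective degrees (Theorem~\ref{thm:fibers}), and we show that the order of this product cannot be lowered (Example~\ref{ex:fibers}).

\medskip

Our elements of $\SSS$ are built from the Chow form of the generic fiber. In the generically finite case they specialize to the Birch--Merriman basis of the ring of a binary form, which Wood described as a ring of global sections \cite{Wood}. For a Cremona map they are multiples of the inversion factor, which Ramos and Simis placed in a symbolic power of $I$ (see \cite{RS,CRS}). The estimate $h\le d^{r-1}$ is the one behind Gabber's bound for inverses \cite{BCW}. For positive-dimensional fibers we combine Chow equations, integral closure and the Brian\c{c}on--Skoda theorem, a strategy taken from Koll\'ar's Nullstellensatz for arbitrary ideals \cite{Kollar}.

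\section{The saturated special fiber ring of a dominant map}

In this section we describe $\SSS$ with no assumption on the dimension of the fibers, and we introduce the invariant that is bounded in the rest of the paper.

\subsection{Preliminaries}

\begin{notation}\label{not:setup}
Let $\kk$ be a field and $X_i\subset\PP^{r_i}$ be projective varieties such that $X=X_1\times\cdots\times X_m$ is integral, of dimension $\delta$. Let $R$ be its multi-graded coordinate ring, with variables $x_{i,j}$ and irrelevant ideal $\nn$. Let $\FF:X\dashrightarrow Y\subset\PP^s$ be a dominant rational map given by forms $f_0,\ldots,f_s$ of multi-degree $\dd=(d_1,\ldots,d_m)$, with all $d_i\ge1$, and put $I=(f_0,\ldots,f_s)$. We assume $t=\dim(Y)\ge1$ and set $c=\delta-t$. We consider the graded domains $S=\kk[I_\dd]\subset T=\kk[R_\dd]$ and
$$
\SSS=\bigoplus_{n\ge0}\,[I^n:\nn^\infty]_{n\cdot\dd},\qquad
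\Sh=\bigoplus_{n\ge0}\HH^0\big(X,(I^n)^\sim(n\cdot\dd)\big).
$$
Let $\Gamma\subset X\times Y$ be the closure of the graph of $\FF$, and $\pi:\Gamma\to Y$ the projection. Let $H_i$ and $L$ be the pull-backs to $\Gamma$ of the hyperplane classes of $\PP^{r_i}$ and $\PP^s$, and put $H=H_1+\cdots+H_m$.
\end{notation}

The intersection numbers of the classes $H_i$ and $L$ are the \emph{projective degrees} of $\FF$. These classes are nef, and $\sum d_iH_i-L$ is the class of the exceptional divisor of $\Gamma\to X$. Hence a projective degree can only increase when $L$ is replaced by $\sum d_iH_i$.

We use two facts from \cite[Proposition 2.7, Lemma 2.9 and its proof]{BCD}, which hold for every $t$. First, $S\subset\SSS\subset\Sh$ are finitely generated $S$-modules. Second,
\begin{equation}\label{eq:compare}
\SSS_n=\Sh_n\qquad\text{whenever}\qquad [\HH^1_\nn(R)]_{n\cdot\dd}=0.
\end{equation}
This vanishing does not depend on $I$. It holds for $n\gg0$, and for all $n$ if $\grade(\nn)\ge2$. We state our bounds for $\Sh$, which thus equals $\SSS$ when $X$ is, for instance, a product of projective spaces.

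For $0\ne y\in S_1$, all these rings lie in $\Quot(T)=K(X)(y)$, and we give degree $n$ to the elements of $y^nK(X)$. The sheaf $(I^n)^\sim(n\cdot\dd)$ is generated by $S_n$. Therefore, for any finite cover of $X$ by nonempty affine open sets $U$, we have
\begin{equation}\label{eq:charts}
\Sh=\bigcap_U\, S\cdot\OO_X(U).
\end{equation}

\subsection{The Stein factorization}

Let $\Theta$ be the generic fiber of $\pi$. It is an integral closed subscheme of $X_{K(Y)}$, so $\LL=\HH^0(\Theta,\OO_\Theta)$ is a finite extension of $K(Y)$ inside $K(X)$. We set
$$
\rho(\FF)=[\LL:K(Y)].
$$
If $t=\delta$, then $\LL=K(X)$ and $\rho(\FF)=\deg(\FF)$. In characteristic zero, $\rho(\FF)$ is the number of connected components of the geometric generic fiber of $\pi$.

\begin{theorem}\label{thm:stein}
For every dominant map $\FF$ as in Notation~\ref{not:setup}, we have:
\begin{enumerate}[(i)]
\item $\Proj(\SSS)\cong\Spec_Y(\pi_*\OO_\Gamma)$, and this variety has function field $\LL$.
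\item $e(\SSS)=\rho(\FF)\,e(S)$.
\item $\rho(\FF)=1$ if and only if $\SSS\subset\Quot(S)$. If $S$ is integrally closed, this means $\SSS=S$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $0\ne y\in S_1$. The degree zero part of $(S\cdot\OO_X(U))_y$ is $\OO_X(U)[f_0/y,\ldots,f_s/y]$, which is the ring of the affine open set $\Gamma\cap(U\times D_+(y))$. Localization commutes with finite intersections, so \eqref{eq:compare} and \eqref{eq:charts} give
$$
\SSS_{(y)}=\Sh_{(y)}=\HH^0\big(\pi^{-1}(D_+(y)),\OO_\Gamma\big).
$$
This proves $(i)$. Hence $\Quot(\SSS)=\Quot(\Sh)=\LL(y)$, and $\SSS$ is a finite $S$-module of rank $\rho(\FF)$. Parts $(ii)$ and $(iii)$ follow.
\end{proof}

\begin{definition}
The \emph{saturation threshold} $\sigma(\FF)$ is the least $n\ge0$ such that $\Sh_n$ spans $\Quot(\Sh)$ as a vector space over $\Quot(S)$.
\end{definition}

Multiplying by powers of a nonzero $y\in S_1$, we see that the submodule $S\cdot\Sh_n$ has rank $\rho(\FF)$ exactly when $n\ge\sigma(\FF)$.

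\subsection{Chow forms and Hilbert functions}

Our statements are unaffected by a purely transcendental extension of $\kk$, so from now on we assume that $\kk$ is infinite.

\begin{notation}
We fix a Noether normalization $A=\kk[y_0,\ldots,y_t]\subset S$ with $y_i\in S_1$. We set $K=K(\PP^t)$ and $E=[\LL:K]=\rho(\FF)\deg(Y)$. Thus $\Sh$ has rank $E$ over $A$, and $\Theta$ is also the generic fiber of $\Gamma\to\PP^t$.
\end{notation}

The next two lemmas are standard; for the first one, compare \cite{DKS}.

\begin{lemma}\label{lem:chow}
Let $\psi:X\to\PP^N$ be a morphism with $N\ge1$, assumed finite if $c>0$, and let $M$ be the pull-back to $\Gamma$ of the hyperplane class. Let $C$ be the Chow form of the cycle $\psi_*[\Theta]$ of $\PP^N_K$, scaled so that its coefficients are forms in $A$ of the same degree and with no common factor. Then, up to a constant, $C$ is a power of an irreducible polynomial, and $\deg_y(C)=M^{c+1}\cdot L^{t-1}$.
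\end{lemma}

\begin{proof}
Consider the incidence variety in $(\PP^{N\vee})^{c+1}\times\Gamma$ given by $u_0\cdot\psi(x)=\cdots=u_c\cdot\psi(x)=0$. It is integral, of class $\prod_j(U_j+M)$, where the $U_j$ are the hyperplane classes of the dual spaces. Its push-forward to $(\PP^{N\vee})^{c+1}\times\PP^t$ is a multiple of a prime divisor, and over $K$ it restricts to the nonzero divisor of the Chow form. So it is the divisor of $C$. Intersecting with $U_0^N\cdots U_c^NL^{t-1}$ gives the degree.
\end{proof}

\begin{lemma}\label{lem:hilbert}
Suppose that $\Sh_{n_0}$ spans $\Quot(\Sh)$ over $\Quot(A)$. Then $\sigma(\FF)\le n_0$, and for all $n\ge n_0$ we have
$$
E\binom{n-n_0+t}{t}\le\dim_\kk(\Sh_n)\le E\binom{n+t}{t}.
$$
\end{lemma}

\begin{proof}
The first assertion is clear. The lower bound holds because $\Sh$ contains $A(-n_0)^E$.

For the upper bound, we show that $h^0(\OO_Z(n))\le E\binom{n+t}{t}$ for every integral scheme $Z$ that is finite of degree $E$ over $\PP^t$; then we take $Z=\Proj(\Sh)$. The case $t=0$ is clear. If $t\ge1$, extend the field by the coefficients of a generic hyperplane. The preimage $Z'$ of this hyperplane is integral, because the universal hyperplane section is a vector bundle over $Z$, and it has degree $E$ over $\PP^{t-1}$. We have $h^0(\OO_Z(-1))=0$ and $h^0(\OO_Z(j))-h^0(\OO_Z(j-1))\le h^0(\OO_{Z'}(j))$. Summing over $0\le j\le n$ completes the induction.
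\end{proof}

\section{Generically finite rational maps}

In this section we assume $\dim(Y)=\delta$. We first prove the general bound, then we refine it for maps defined on a projective space, and finally we construct the extremal maps.

\subsection{An effective formula for the degree}

We set
$$
h_i=H_i\cdot L^{\delta-1},\qquad h_*=\max\{h_1,\ldots,h_m\}.
$$

\begin{theorem}\label{thm:main}
Let $\FF:X_1\times\cdots\times X_m\dashrightarrow Y$ be a dominant rational map with $\dim(Y)=\delta$. Then $\sigma(\FF)\le h_*$, and the following hold for every $n\ge h_*$:
\begin{enumerate}[(i)]
\item $\deg(\FF)=\rank_S(S\cdot\Sh_n)$.
\item $\FF$ is birational if and only if $\Sh_n\subset\Quot(S)$. If $S$ agrees with its integral closure in degree $n$, this means $\Sh_n=S_n$.
\item With $E=\deg(\FF)\deg(Y)$, we have
$$
E\binom{n-h_*+\delta}{\delta}\le\dim_\kk(\Sh_n)\le E\binom{n+\delta}{\delta}.
$$
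\item If $n\ge\delta\,h_*\,(\sum d_iH_i)^\delta$, then $\deg(\FF)\deg(Y)=\big\lceil\dim_\kk(\Sh_n)\big/\binom{n+\delta}{\delta}\big\rceil$.
\end{enumerate}
\end{theorem}

We treat one factor at a time, ignoring those with $r_i=0$. We may assume $x_{i,0}\ne0$ in $R$. Put $\xi_{i,j}=x_{i,j}/x_{i,0}$ and $u\cdot\xi_i=\sum_ju_j\xi_{i,j}$, where $u_0,\ldots,u_{r_i}$ are variables. For the projection $X\to\PP^{r_i}$, the Chow form of Lemma~\ref{lem:chow} is proportional to the norm of $u\cdot\xi_i$ from $K(X)$ to $K$. Up to a constant we can write it as $a_i^{\mu_i}$, with $a_i\in A[u]$ irreducible. Then
$$
\deg_u(a_i)=E/\mu_i,\qquad n_i:=\deg_y(a_i)=h_i/\mu_i,
$$
and $u\cdot\xi_i$ divides $a_i$ in $\Quot(T)[u]$.

\begin{lemma}\label{lem:division}
With this notation:
\begin{enumerate}[(i)]
\item For each $j$, the polynomial $a_i\,\xi_{i,j}/(u\cdot\xi_i)$ has its coefficients in $\Sh_{n_i}$.
\item Let $\theta$ be a general $\kk$-linear combination of $\xi_{i,1},\ldots,\xi_{i,r_i}$. Then $[K(X):K(\theta)]=\mu_i$, and the $K$-span of $\Sh_{n_i}$ contains $y_0^{n_i}K(\theta)$.
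\end{enumerate}
\end{lemma}

\begin{proof}
$(i)$ Let $U$ be a standard affine chart of $X$, on which some $x_{i,l}$ does not vanish. The polynomial $(u\cdot\xi_i)/\xi_{i,l}$ has coefficients in $\OO_X(U)$ and is monic in $u_l$. So the quotient of $a_i$ by it has coefficients in the $\OO_X(U)$-module $S_{n_i}\cdot\OO_X(U)$. Now multiply by $\xi_{i,j}/\xi_{i,l}\in\OO_X(U)$ and apply \eqref{eq:charts}.

$(ii)$ The norm of $u\cdot\xi_i$ is monic in $u_0$. By Gauss's lemma, $a_i(-Z,u_1,\ldots,u_{r_i})$ is therefore, up to a factor in $A$, the minimal polynomial of $\sum_{j\ge1}u_j\xi_{i,j}$ over $K(u_1,\ldots,u_{r_i})$. Linear independence of the first $E/\mu_i$ powers is an open condition. So after a general specialization of $u_1,\ldots,u_{r_i}$ in $\kk$, we get a multiple $P(Z)=b_0Z^{E/\mu_i}+b_1Z^{E/\mu_i-1}+\cdots$ of the minimal polynomial of $\theta$, with $b_0\ne0$ and $[K(\theta):K]=E/\mu_i$. By $(i)$, the coefficients
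$$
b_0\theta^j+b_1\theta^{j-1}+\cdots+b_j\qquad(0\le j<E/\mu_i)
$$
of $P(Z)/(Z-\theta)$ lie in $\Sh_{n_i}$. They span $y_0^{n_i}K(\theta)$ over $K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The elements $\theta$ of Lemma~\ref{lem:division}, taken from all the factors, generate the field $K(X)$ over $K$. Choose among them a minimal generating set $\theta_1,\ldots,\theta_p$, where $\theta_l$ comes from the factor $i(l)$. By minimality, when these elements are adjoined to $K$ in any order, each step is a proper extension. Starting with $\theta_l$, we get $\mu_{i(l)}\ge2^{p-1}$. Hence
\begin{equation}\label{eq:n0}
n_0:=\sum_{l=1}^p\frac{h_{i(l)}}{\mu_{i(l)}}\le\frac{p}{2^{p-1}}\,h_*\le h_*.
\end{equation}
Products of elements of $K(\theta_1),\ldots,K(\theta_p)$ span $K(X)$ over $K$. By Lemma~\ref{lem:division}$(ii)$, it follows that $\Sh_{n_0}$ spans $\Quot(T)$ over $\Quot(A)$, and then so does $\Sh_{h_*}$.

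This gives $\sigma(\FF)\le h_*$ and $(i)$. Part $(ii)$ follows, since $S_n\subset\Sh_n$ and $\Sh$ is integral over $S$. Part $(iii)$ is Lemma~\ref{lem:hilbert}. For $(iv)$, note that $E=L^\delta\le(\sum d_iH_i)^\delta$, so
$$
\binom{n-h_*+\delta}{\delta}\Big/\binom{n+\delta}{\delta}=\prod_{j=1}^\delta\Big(1-\frac{h_*}{n+j}\Big)\ge1-\frac{\delta h_*}{n+1}>1-\frac1E.
$$
By $(iii)$, the quotient in $(iv)$ lies in the interval $(E-1,E]$.
\end{proof}

\begin{remark}
For a map to a product of projective spaces with base ideals $I_1,\ldots,I_p$, the piece of degree $(n,\ldots,n)$ of the ring studied in \cite{CCM} is $\SSS_n$ for the ideal $I_1\cdots I_p$. So Theorem~\ref{thm:main}, applied after the Segre embedding, makes their birationality criterion effective too.
\end{remark}

\subsection{Maps defined on a projective space}

For $X=\PP^r$ we have $\Sh=\SSS$. We drop the index $i$, and write $h=h_*$ and $\xi_j=x_j/x_0$.

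\begin{theorem}\label{thm:Pr}
Let $\FF:\PP^r\dashrightarrow Y$ be a dominant, generically finite map given by forms of degree $d$, with $r,d\ge2$.
\begin{enumerate}[(i)]
\item We have $\sigma(\FF)\le d^{r-1}-1$.
\item If $\operatorname{char}(\kk)=0$ and $\SSS$ is Cohen--Macaulay, then $\SSS$ is generated as an $S$-module in degrees at most $(d-1)d^{r-2}$. In particular, $\sigma(\FF)\le(d-1)d^{r-2}$.
\end{enumerate}
\end{theorem}

\begin{proof}
$(i)$ With $\mathcal E=dH-L$ the exceptional divisor, we have
$$
d^{r-1}-h=\sum_{j=0}^{r-2}H\cdot\mathcal E\cdot(dH)^jL^{r-2-j}.
$$
If $\dim V(I)\ge1$, then $H\cdot\mathcal E$ is represented by a nonzero effective cycle, and the sum is positive because $H+L$ is ample. If $\mu\ge3$, then $\mu\ge\max\{3,2^{p-1}\}>p$, and \eqref{eq:n0} gives $\sigma(\FF)<h$. In both cases we are done. So we assume that $V(I)$ is finite and $\mu\le2$.

Take a general linear form $\ell_0$ and put $\theta=\ell_0/x_0$. Since $[K(X):K(\theta)]\le2$, we have $K(X)=\sum_jK(\theta)\xi_j$. When $\gamma$ ranges over an infinite subset of $\kk$, the elements $1/(\theta-\gamma)$ span $K(\theta)$ over $K$. Hence the elements $x_j/(\ell_0-\gamma x_0)$ span $K(X)$. For almost all $\gamma$, the hyperplane $\ell_0=\gamma x_0$ misses $V(I)$. It thus suffices to prove the following: if the hyperplane $\ell=0$ misses $V(I)$, then every $x_j/\ell$ lies in the $\Quot(A)$-span of the elements of $\SSS$ of degree less than $d^{r-1}$.

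The forms $y_0,\ldots,y_r$ have the same zeros as $I$, so $R/(\ell)$ is finite over $A$. Its direct summand $\mathcal M=\bigoplus_{n\ge0}[R/(\ell)]_{nd+1}$ is a Cohen--Macaulay $A$-module of codimension one and multiplicity $d^{r-1}$. Its minimal presentation matrix is therefore square, with determinant of degree $d^{r-1}$. Let the first $r$ rows correspond to a basis $\ell_1,\ldots,\ell_r$ of $\mathcal M_0=R_1/\kk\ell$.

Pick a nonzero term in the Laplace expansion along these rows. It selects $r$ columns, of degrees $c_1,\ldots,c_r\ge1$, and a complementary minor $\Delta\ne0$ with $\deg(\Delta)+\sum c_j=d^{r-1}$. Multiply the $j$-th selected column by $\Delta$, and clear its entries below row $r$ with the unselected columns, using Cramer's rule. This gives $r$ independent relations
$$
v_{j,1}\ell_1+\cdots+v_{j,r}\ell_r=\ell\,w_j\qquad(1\le j\le r),
$$
where $w_j\in R$ and the $v_{j,k}\in A$ have degree $\deg(\Delta)+c_j<d^{r-1}$. The form $w_j$ is a section of the corresponding power of $I^\sim$ on $D_+(\ell)$, and trivially so outside $V(I)$. These two open sets cover $\PP^r$, so $w_j\in\SSS$. Inverting the matrix $(v_{j,k})$ expresses each $\ell_k/\ell$ in terms of the $w_j$. Since also $\ell/\ell=1\in\SSS$, the claim follows.

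$(ii)$ Here $\mu=1$ by separability, and $\SSS$ has a homogeneous basis over $A$ that contains $1$. Let $\lambda:\SSS\to A(-e)$ be the coordinate of another basis element, of degree $e$. We extend $\lambda$ linearly to $\Quot(T)[u]$. Put
$$
q=a/(u\cdot\xi),\qquad G_j=\lambda(q\,\xi_j)\in A_{h-e}[u]\qquad(0\le j\le r).
$$
By the proof of Lemma~\ref{lem:division}, the coefficients of $q$ span $\Quot(T)$, so $G=(G_0,\ldots,G_r)\ne0$. Since $G$ has degree $E-1$ in $u$, it is nonzero modulo $a$. Moreover, $u\cdot G=a\,\lambda(1)=0$.

Let $P_j=\partial a/\partial u_j$. Then $P_j\equiv q\,\xi_j$ modulo $u\cdot\xi$, so $a$ divides $q\,(P_j\xi_k-P_k\xi_j)$ in $\Quot(T)[u]$. Applying $\lambda$ and Gauss's lemma, we see that $a$ divides $P_jG_k-P_kG_j$ in $A[u]$. Now $A[u]/(a)$ embeds in the domain $\Quot(T)[u]/(u\cdot\xi)$, in which $q\ne0$ by separability. Hence $G$ becomes there a nonzero multiple of $\xi$.

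Write $\varphi_j$ for $y_j$ regarded as a polynomial of degree $d$ in $x$. We deduce that $\varphi(G)\ne0$ and that $a$ divides all the polynomials $y_j\varphi_k(G)-y_k\varphi_j(G)$. They are not all zero, since otherwise $\varphi$ would map the hyperplane $u\cdot x=0$ dominantly to $\PP^r_{\kk(u)}$. Comparing degrees in $y$ gives $d(h-e)+1\ge h$. Thus
$$
e\le\frac{(d-1)h+1}{d}\le(d-1)d^{r-2}+\frac1d,
$$
and the result follows because $e$ is an integer.
\end{proof}

\subsection{Sharpness of the bounds}

In our examples $Y$ is a projective space, and $\Quot(T)$ is generated over $\Quot(S)$ by a homogeneous element $\zeta$. Let $\Phi=b_0Z^D+\cdots+b_D\in S[Z]$ be its irreducible equation, and put
$$
\omega_k=b_0\zeta^k+\cdots+b_{k-1}\zeta\qquad(1\le k<D).
$$
The next lemma follows the computation in \cite[Section 2]{Wood}.

\begin{lemma}\label{lem:binary}
Suppose that, for each height one prime $\mathfrak p$ of $S$, there are nonempty affine open sets $U,U'\subset X$ with $\OO_X(U)\subset S_{\mathfrak p}[\zeta]$ and $\OO_X(U')\subset S_{\mathfrak p}[\zeta^{-1}]$. Then $\Sh\subset S\oplus S\omega_1\oplus\cdots\oplus S\omega_{D-1}$.
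\end{lemma}

\begin{proof}
Let $w\in\Sh$. By \eqref{eq:charts}, we have $w=P(\zeta)=Q(\zeta^{-1})$ for polynomials $P,Q$ over $S_{\mathfrak p}$. By Gauss's lemma, $P(Z)-Q(Z^{-1})$ is an $S_{\mathfrak p}$-linear combination of the $Z^j\Phi$, with $j\in\mathbb Z$. The part of positive degree of $Z^j\Phi$, evaluated at $\zeta$, is $0$, $-b_D$ or some $\omega_k$. So the coordinates of $w$ in the basis $1,\omega_1,\ldots,\omega_{D-1}$ lie in every $S_{\mathfrak p}$, and hence in $S$.
\end{proof}

The hypothesis holds when $X=\PP^r$ and $(x_0:\cdots:x_r)=(g_0:\cdots:g_{r-1}:\zeta)$ for forms $g_j\in S$ with no common factor. Indeed, take $U=D_+(x_j)$ with $g_j\notin\mathfrak p$, and $U'=D_+(x_r)$. Each polynomial $\Phi$ below is irreducible because it is linear in the last variable of $S$, with coprime coefficients.

\begin{example}\label{ex:h}
Let $r\ge3$ and $h\ge4$. The quadrics
$$
\varphi=(x_0x_1,\,x_0x_{r-1},\,x_1x_{r-1},\ldots,x_{r-2}x_{r-1}),\qquad g=(y_0y_1,\ldots,y_0y_{r-1},\,y_1y_2)
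$$
satisfy $g(\varphi)=\varepsilon\cdot(x_0,\ldots,x_{r-1})$, where $\varepsilon=x_0x_1x_{r-1}$. Define $\FF:\PP^r\dashrightarrow\PP^r$ by clearing denominators in
$$
\Big(\varphi_0:\cdots:\varphi_{r-1}:\frac{\varphi_0^{h-4}\,\varepsilon^2x_r^2}{(\varphi_0+\varphi_1+\varphi_2)^{h-1}}\Big).
$$
With $\zeta=g_0x_r/x_0$, we have $(x_0:\cdots:x_r)=(g_0:\cdots:g_{r-1}:\zeta)$ and
$$
\Phi=y_0^{h-4}Z^2-b,\qquad b=y_r(y_0+y_1+y_2)^{h-1}.
$$
So $\deg(\FF)=2$. The Chow form is $u_r^2\,\Phi(-\sum u_jg_j/u_r)$, whose coefficients have degree $h$ and no common factor. Hence $h_*=h$ by Lemma~\ref{lem:chow}. Lemma~\ref{lem:binary} gives $\SSS\subset S\oplus S\omega_1$, where $\omega_1=b\,\zeta^{-1}$ has degree $h-2$.

Suppose that $w\omega_1\in\SSS$ with $w\in S$. Let $\mathfrak q$ be one of the primes $(y_0,y_1)$, $(y_0,y_2)$, $(y_1,\ldots,y_{r-1})$. It contains all the $g_j$ but not $b$. Thus $\zeta^{-2}\in S_{\mathfrak q}$, and
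$$
\SSS\subset S_{\mathfrak q}\cdot\OO_X(D_+(x_r))=S_{\mathfrak q}[g_0\zeta^{-1},\ldots,g_{r-1}\zeta^{-1}]\subset S_{\mathfrak q}\oplus\mathfrak qS_{\mathfrak q}\,\zeta^{-1}.
$$
So $w\in\mathfrak q$. No nonzero form of degree at most one lies in all three primes. We conclude that $\SSS_n=S_n$ for all $n<h$, although $\FF$ is not birational. In particular, $\sigma(\FF)=h_*$.
\end{example}

For $d\ge2$ and $j\ge1$, we now use the triangular Cremona map of $\PP^j$
$$
\varphi^{(j)}=\big(x_0^d:\;x_0^{d-1}x_1:\;x_0^{d-1}x_2-x_1^d:\cdots:\;x_0^{d-1}x_j-x_{j-1}^d\big).
$$
Its inverse is given by forms $g_0,\ldots,g_j$ with $g_0=y_0^{d^{j-1}}$ and $g_j\equiv y_1^{d^{j-1}}$ modulo $y_0$.

\begin{example}\label{ex:d}
For $r\ge2$, let $\FF=(\varphi^{(r-1)}:\,x_0^{d-2}x_r^2+x_{r-1}^{d-1}x_r):\PP^r\dashrightarrow\PP^r$. For $\zeta=g_0x_r/x_0$ we get
$$
\Phi=g_0^{d-2}Z^2+g_{r-1}^{d-1}Z-y_0^{d^{r-1}-1}y_r.
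$$
The element $\omega_1$ has degree $n_0=(d-1)d^{r-2}$. It lies in $\SSS$ by \eqref{eq:charts}, since for all $j<r$ we have
$$
\omega_1=g_0^{d-2}g_j\,\frac{x_r}{x_j}=-g_{r-1}^{d-1}+y_0^{n_0-1}y_r\,\frac{x_0}{x_r}.
$$
By Lemma~\ref{lem:binary}, $\SSS=S\oplus S\omega_1$. This ring is Cohen--Macaulay, and $\sigma(\FF)=(d-1)d^{r-2}$. So Theorem~\ref{thm:Pr}$(ii)$ is sharp for all $r$ and $d$.
\end{example}

\begin{example}\label{ex:bi}
For $r\ge1$ and $e\ge2$, let $\FF=(z_0^e\,\varphi^{(r)}:\,x_r^dz_1^e):\PP^r\times\PP^1\dashrightarrow\PP^{r+1}$. For $\zeta=z_1/z_0$ we get $\Phi=g_r^dZ^e-y_0^{d^r-1}y_{r+1}$. Lemma~\ref{lem:binary} applies with the charts $x_jz_0\ne0$ and $x_jz_1\ne0$, where $g_j\notin\mathfrak p$. All the $\omega_k$ have degree $d^r$. Hence $\deg(\FF)=e$ and $\SSS_n=S_n$ for $n<d^r$.
\end{example}

\begin{corollary}\label{cor:optimal}
In each case below, a dominant map $\FF$ is birational if and only if $[(I^n)^{\sat}]_{n\cdot\dd}=[I^n]_{n\cdot\dd}$ for the given $n$, and this criterion is false for every smaller $n$:
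\begin{enumerate}[(i)]
\item maps $\PP^r\dashrightarrow\PP^r$ with $r\ge3$ and $H\cdot L^{r-1}=h\ge4$, for $n=h$;
\item maps $\PP^2\dashrightarrow\PP^2$ given by forms of degree $d\ge2$, for $n=d-1$;
\item maps $\PP^r\times\PP^1\dashrightarrow\PP^{r+1}$ of bi-degree $(d,e)$ with $2\le e\le d/r$, for $n=d^r$.
\end{enumerate}
\end{corollary}

\begin{proof}
The criteria follow from Theorems~\ref{thm:stein}$(iii)$, \ref{thm:main} and~\ref{thm:Pr}$(i)$. In case $(iii)$ we use $h_1\le re\,d^{r-1}\le d^r$ and $h_2\le d^r$. Examples~\ref{ex:h}, \ref{ex:d} and~\ref{ex:bi} exclude all smaller exponents.
\end{proof}

\section{Rational maps with positive-dimensional fibers}

In this section we make Theorem~\ref{thm:stein} effective when $c\ge1$. The relevant projective degrees are
$$
h=H^{c+1}\cdot L^{t-1}\qquad\text{and}\qquad h'=H^c\cdot L^t.
$$
Both are positive. For forms of degree $d$ on $\PP^r$ we have $hh'\le d^{2t-1}$.

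\begin{theorem}\label{thm:fibers}
Assume $\operatorname{char}(\kk)=0$ and $1\le\dim(Y)<\delta$, and put $n_0=3(\delta+1)\,hh'$. Then $\sigma(\FF)\le n_0$. For every $n\ge n_0$ we have $\rho(\FF)=\rank_S(S\cdot\Sh_n)$, and the estimates of Lemma~\ref{lem:hilbert} hold.
\end{theorem}

To prove it, we separate one connected component of the geometric generic fiber from the others by a polynomial whose coefficients have controlled degree. We need two lemmas.

\subsection{Joins and integral dependence}

Let $\mathbb F$ be an algebraically closed field with a nontrivial non-archimedean absolute value. For a vector or a polynomial, $\|\cdot\|$ denotes the maximum of the absolute values of the coefficients. This norm is multiplicative on polynomials.

Let $V$ be an effective cycle of dimension $c\ge1$ in $\PP^N_{\mathbb F}$, with Chow form $C_V$. If $\|C_V\|=1$, then $C_V$ reduces to the Chow form of the reduction of $V$. Reduction of cycles commutes with products and with proper intersections (see \cite[Section 20.3]{Fulton}). For a point $z$ with $\|z\|=1$, put
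$$
\Delta_V(z)=\|C_V(Mz)\|\big/\|C_V\|,\qquad Mz=(M_0z,\ldots,M_cz),
$$
where the $M_j$ are skew-symmetric matrices of variables. Each $M_jz$ is a generic linear form through $z$. Therefore $|C_V(u)|\le\Delta_V(z)\,\|C_V\|$ whenever the linear forms $u_0,\ldots,u_c$ have norm at most one and vanish at $z$.

Let $W$ be a second effective cycle of dimension $c$, and let $J$ be the join of $V$ and $W$ in $\PP^{2N+1}$. It has dimension $2c+1$ and degree $\deg(V)\deg(W)$. Comparing zeros and degrees, we can normalize its Chow form by
\begin{equation}\label{eq:join}
C_J(u\oplus0,\,0\oplus u')=C_V(u)^{\deg(W)}\,C_W(u')^{\deg(V)}.
\end{equation}

\begin{lemma}\label{lem:join}
We have
$$
\|C_J\|=\|C_V\|^{\deg(W)}\|C_W\|^{\deg(V)}\qquad\text{and}\qquad\Delta_J(z:z)\le\max\{\Delta_V(z),\Delta_W(z)\}.
$$
\end{lemma}

\begin{proof}
Choose $u,u'$ of norm one whose reductions have no common zero on the reductions of $V$ and $W$, respectively. Then the reduction of $(u\oplus0,0\oplus u')$ has no common zero on the reduction of $J$. So the three Chow forms in \eqref{eq:join} attain their norms at these points, which proves the equality.

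For the inequality, an integral change of coordinates lets us take $z$ to be the origin of $\mathbb A^N$. For $\varpi\in\mathbb F$ with $0<|\varpi|<1$, let $V_\varpi$ be the affine part of the reduction of the dilated cycle $\varpi^{-1}V$. We claim that there is a nondecreasing step function $n_V$ on $(0,1)$, with nonnegative integer values, such that
\begin{equation}\label{eq:integral}
n_V(|\varpi|)=\deg(V_\varpi)\qquad\text{and}\qquad-\log\Delta_V(z)=\int_0^1n_V(\epsilon)\,\frac{d\epsilon}{\epsilon}.
\end{equation}

Over a valued extension of $\mathbb F$, take linear forms $u_1,\ldots,u_c$ through $z$ whose coefficients have residues algebraically independent over the residue field of $\mathbb F$. They cut $V$ in a cycle $\sum_iv_i$, where we scale $\|v_i\|=1$. Then $C_V(u_0,u_1,\ldots,u_c)=\gamma\prod_i(u_0\cdot v_i)$. Since they also cut the reduction of $V$ properly, we have $|\gamma|=\|C_V\|$. Taking $u_0$ generic through $z$, we get
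$$
\Delta_V(z)=\prod_i\epsilon_i,\qquad\text{where }\epsilon_i=\max_{j\ge1}|v_{i,j}|.
$$
The linear space $u_1=\cdots=u_c=0$ is invariant under dilation. It cuts the reduction of $\varpi^{-1}V$ properly, and it meets the closure of $V_\varpi$ only at affine points. Therefore $\deg(V_\varpi)=\#\{i:\epsilon_i\le|\varpi|\}$. So $n_V(\epsilon)=\#\{i:\epsilon_i\le\epsilon\}$ satisfies \eqref{eq:integral}.

We apply this to $J$, in the affine coordinates $(1:v:1+s:w)$ centered at $(z:z)$. On the open set $1+\varpi s\ne0$, the cycle $\varpi^{-1}J$ is the image of $\varpi^{-1}V\times\mathbb A^1\times\varpi^{-1}W$ under $(v,s,w)\mapsto(v,s,(1+\varpi s)w)$. Over the valuation ring, this open set contains the special fiber, and the map is an automorphism of it that reduces to the identity. Hence $J_\varpi=V_\varpi\times\mathbb A^1\times W_\varpi$, and $n_J=n_Vn_W$ almost everywhere.

The sets where $n_V\ge1$ and where $n_W\ge1$ are nested. So $n_Vn_W\ge n_V$ everywhere, or $n_Vn_W\ge n_W$ everywhere. The inequality now follows from \eqref{eq:integral}.
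\end{proof}

The second lemma is a known form of the Brian\c{c}on--Skoda theorem with a Jacobian multiplier, in the line of \cite{LS,Lipman}. We include the usual Koszul argument (see \cite[Section 9.6]{Laz}).

\begin{lemma}\label{lem:skoda}
Let $A'$ be a polynomial ring in $k$ variables over a field of characteristic zero, and let $B'\supset A'$ be a normal domain, finite over $A'$. Let $\kappa\in B'$ generate the extension of fraction fields, with minimal polynomial $P$. If $b\in B'$ is integral over a nonzero ideal $\mathfrak a\subset B'$, then $P'(\kappa)\,b^k\in\mathfrak a$.
\end{lemma}

\begin{proof}
Let $g:Z\to\Spec(B')$ be a projective resolution with $\mathfrak a\OO_Z=\OO_Z(-F)$. Locally on $\Spec(B')$, the ideal $\mathfrak a$ has a reduction with $k$ generators, and these generate $\OO_Z(-F)$. Their Koszul complex, twisted by $\omega_Z(-kF)$, is exact. Its terms are sums of the sheaves $\omega_Z(-jF)$ with $0\le j\le k$, which have no higher direct images by relative Kawamata--Viehweg vanishing. Hence $g_*\omega_Z(-kF)\subset\mathfrak a\cdot g_*\omega_Z$.

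Let $\eta$ be the volume form of $A'$. Then $b^k\eta$ is a section of $\omega_Z(-kF)$. On the other hand, $g_*\omega_Z$ lies in $\omega_{B'}$, which is the codifferent of $B'/A'$ times $\eta$. By Euler's formula, the codifferent is contained in $P'(\kappa)^{-1}A'[\kappa]$.
\end{proof}

\subsection{The bound and its order of growth}

\begin{proof}[Proof of Theorem~\ref{thm:fibers}]
By Lemma~\ref{lem:hilbert}, it suffices to find homogeneous elements of $\Sh$ of degree at most $n_0$ that span $Q=\Quot(\Sh)$ over $\Quot(A)$.

A general $y\in S_1$ generates $\Quot(S)$ over $\Quot(A)$. If $\rho=\rho(\FF)$ equals one, its powers of exponent less than $\deg(Y)\le h'$ suffice. So we assume $\rho\ge2$. Let $\overline S$ be the integral closure of $S$. By Euler's formula, the derivative at $y$ of its minimal polynomial is a nonzero form $p_0\in S$, of degree $\deg(Y)-1$, with $p_0\overline S\subset S$. Let $B$ be the integral closure of $A$ in $Q$.

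\smallskip
\noindent\emph{Step 1: the components of the fiber.}
Put $N=2\delta$. Take general forms $x_0,\ldots,x_N$ of multi-degree $(1,\ldots,1)$, defining a finite morphism $\psi:X\to\PP^N$. Regard $\Theta$ as a scheme over $\LL$, and let $V=\psi_*[\Theta]$ be the resulting cycle in $\PP^N_\LL$. Its degree $e$ satisfies $Ee=h'$. The point $\xi=(x_0:\cdots:x_N)\in\PP^N(K(X))$ lies on $V$.

Each $K$-embedding $\tau$ of $\LL$ in an algebraic closure of $K(X)$ gives a conjugate $\Theta_\tau$, with image $V_\tau$. The Chow form $C$ of Lemma~\ref{lem:chow} has degree $h$ in $y$ and is proportional to $\prod_\tau C_{V_\tau}$. For the $\rho$ embeddings that fix $K(Y)$, the $\Theta_\tau$ are the connected components of the geometric generic fiber of $\pi$. They are thus pairwise disjoint subvarieties of $X$. Their images $V_\tau$ remain disjoint, because $\psi$ is general and $2c<N$.

Let $W$ be the sum of these $V_\tau$ for $\tau\ne\mathrm{id}$. It is defined over $\LL$, it is disjoint from $V$, and it has degree $\nu=(\rho-1)e$. We write
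$$
C=C_V\,C_W\,C_*,
$$
where $C_V$ and $C_W$ have coefficients in $\LL$, and $C_*$ has coefficients in $y_0^h\LL$. The norm $\|\cdot\|$ is multiplicative at every valuation. So the product of one coefficient from each of the three factors lies in $B_h$.

For general $u,u'$ with entries in $\kk$, the element $C(u)\,C_V(u')/C_V(u)\in B_h$ has $\rho$ distinct conjugates over $\Quot(S)$. Adding $y_0^{h-1}y$ for a general $y\in S_1$, we get an element $\kappa\in B_h$ that generates $Q$ over $\Quot(A)$. Let $p\in B_{(E-1)h}$ be the derivative at $\kappa$ of its minimal polynomial.

\smallskip
\noindent\emph{Step 2: a resultant.}
The join $J$ of $V$ and $W$ misses the linear space $\{(z:z)\}\subset\PP^{2N+1}$. Hence $C_J(\lambda)\ne0$ for a general tuple $\lambda$ of $2c+2$ linear forms over $\kk$ that vanish on this space. With the normalization \eqref{eq:join} and a general $u$ over $\kk$, we put
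$$
b=C_J(\lambda)\,C_W(u)^{\nu-e}\,C_*(u)^{\nu}.
$$
This is a nonzero element of $Q$ of degree $\nu h$.

Fix an index $j$, and let $z=(z_0,\ldots,z_N)$ consist of variables, except that $z_j=1$. Let $\mathfrak a\subset B[z]$ be the ideal generated by the coefficients of
$$
C_V(Mz)\,C_W(v)\,C_*(v')\qquad\text{and}\qquad C_V(v)\,C_W(Mz)\,C_*(v'),
$$
seen as polynomials in the variables $M,v,v'$. The generators of the first kind vanish on $V$, and those of the second kind vanish on $W$.

Take a discrete valuation of $Q(z)$ that is nonnegative on $B[z]$, and extend it to an algebraic closure. Then $\|z\|=1$ and $\|C\|\le1$. The largest absolute value of a generator of $\mathfrak a$ is $\|C\|\max\{\Delta_V(z),\Delta_W(z)\}$. Since $\lambda$ vanishes at $(z:z)$, Lemma~\ref{lem:join} gives
$$
|b|\le\Delta_J(z:z)\,\|C_V\|^\nu\|C_W\|^{e}\,\|C_W\|^{\nu-e}\|C_*\|^\nu\le\|C\|^\nu\max\{\Delta_V(z),\Delta_W(z)\}.
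$$
By normality and the valuative criterion, $b$ lies in $B$ and is integral over $\mathfrak a$.

\smallskip
\noindent\emph{Step 3: descent to $S$.}
We apply Lemma~\ref{lem:skoda} to $A[z]\subset B[z]$, with $k=t+1+N\le3\delta$. We get $p\,b^k=G_V+G_W$, where $G_V,G_W\in B[z]$ vanish on $V$ and $W$, respectively. Scale $\xi$ so that $\xi_j=1$. Then $G_W(\xi)=p\,b^k$.

If $\tau\ne\mathrm{id}$ fixes $K(Y)$, then the conjugate of $W$ under $\tau$ contains $V$. So the conjugate of $G_W$ under $\tau$ vanishes at $\xi$. Taking traces of coefficients, for every $w\in B$ we obtain
$$
w\,p\,b^k=\big(\operatorname{Tr}_{Q/\Quot(S)}(w\,G_W)\big)(\xi)\in\overline S\,[x_0/x_j,\ldots,x_N/x_j].
$$
This holds for every $j$, and the affine open sets $x_j\ne0$ cover $X$. By \eqref{eq:charts}, we conclude that $p_0\,p\,b^kB\subset\Sh$.

The elements $p_0\,p\,b^k\kappa^i$, for $0\le i<E$, thus lie in $\Sh$ and span $Q$ over $\Quot(A)$. Since $\deg(Y)$, $E$ and $\nu$ are at most $h'$, their degrees are at most
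$$
\deg(Y)-1+2(E-1)h+k\nu h\le(k+3)\,hh'\le n_0.\qedhere
$$
\end{proof}

We finish by showing that a bound linear in the projective degrees, as in Theorem~\ref{thm:main}, is impossible here. We do not claim that the factor $3(\delta+1)$ is optimal, and we leave the case of positive characteristic open.

\begin{example}\label{ex:fibers}
Let $\operatorname{char}(\kk)=0$ and $e\ge2$. With $\xi_j=x_j/x_0$, consider
$$
\FF=(1:\alpha^2:\beta):\PP^3\dashrightarrow\PP^2,\qquad\alpha=\xi_1,\qquad\beta=\xi_2\xi_3^{e-1}-\xi_1^{2e}\xi_3^e+\xi_1\xi_2^e.
$$
It is given by forms of degree $3e$ with no common factor, so $h=3e$. The geometric generic fiber of $\pi$ consists of the two plane curves
$$
x_1=\pm\alpha x_0,\qquad x_2x_3^{e-1}-\alpha^{2e}x_3^e\pm\alpha x_2^e=\beta x_0^e.
$$
A common point would have $x_0=x_1=0$, then $x_2=0$, and then $x_3=0$. So the curves are disjoint. Hence $h'=2e$, $\rho(\FF)=2$ and $\LL=\kk(\alpha,\beta)$. The ring $\SSS$ is contained in the normal ring $S\oplus S\,y_0\alpha$.

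Suppose that $\SSS_n\ne S_n$. Then $\SSS_n$ contains $y_0^n\,\alpha\,P(\alpha^2,\beta)$ for some polynomial $P\ne0$ of degree at most $n-1$. Put $v=x_0/x_3$ and $w=x_2/x_3$. The chart $x_3\ne0$ shows that
$$
\alpha\,P(\alpha^2,\beta)\in\kk[\alpha^2,\beta,v,\alpha v,w].
$$
The ideal of relations among $\alpha,\beta,v,w$ is generated by $\beta v^e-w+\alpha^{2e}-\alpha w^e$. So the substitution $v\mapsto0$, $w\mapsto\alpha^{2e}$ defines a homomorphism $\kk[\alpha,\beta,v,w]\to\kk[\alpha,\beta]/(\alpha^{2e^2+1})$. It sends the subring above to polynomials that are even in $\alpha$. Therefore $\alpha^{2e^2}$ divides $P(\alpha^2,\beta)$, and $n-1\ge e^2$. We obtain
$$
\sigma(\FF)\ge e^2+1>\tfrac16\,hh'.
$$
\end{example}

\begin{thebibliography}{99}

\bibitem{BCW} H.~Bass, E.~H. Connell and D.~Wright, \emph{The Jacobian conjecture: reduction of degree and formal expansion of the inverse}, Bull. Amer. Math. Soc. (N.S.) \textbf{7} (1982), 287--330.

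\bibitem{BCD} L.~Bus\'e, Y.~Cid-Ruiz and C.~D'Andrea, \emph{Degree and birationality of multi-graded rational maps}, arXiv:1805.05180.

\bibitem{CR} Y.~Cid-Ruiz, \emph{Multiplicity of the saturated special fiber ring of height two perfect ideals}, Proc. Amer. Math. Soc. \textbf{148} (2020), 59--70.

\bibitem{CCM} Y.~Cid-Ruiz, O.~Clarke and F.~Mohammadi, \emph{A study of nonlinear multiview varieties}, arXiv:2112.06216.

\bibitem{CM} Y.~Cid-Ruiz and V.~Mukundan, \emph{Multiplicity of the saturated special fiber ring of height three Gorenstein ideals}, arXiv:1909.13633.

\bibitem{CS} Y.~Cid-Ruiz and A.~Simis, \emph{Degree of rational maps via specialization}, arXiv:1901.06599.

\bibitem{CRS} B.~Costa, Z.~Ramos and A.~Simis, \emph{A theorem about Cremona maps and symbolic Rees algebras}, arXiv:1407.6443.

\bibitem{DKS} C.~D'Andrea, T.~Krick and M.~Sombra, \emph{Heights of varieties in multiprojective spaces and arithmetic Nullstellens\"atze}, arXiv:1103.4561.

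\bibitem{DHS} A.~V. Doria, S.~H. Hassanzadeh and A.~Simis, \emph{A characteristic-free criterion of birationality}, Adv. Math. \textbf{230} (2012), 390--413.

\bibitem{Fulton} W.~Fulton, \emph{Intersection theory}, second edition, Springer-Verlag, Berlin, 1998.

\bibitem{HKS} K.~Hulek, S.~Katz and F.-O. Schreyer, \emph{Cremona transformations and syzygies}, Math. Z. \textbf{209} (1992), 419--443.

\bibitem{Kollar} J.~Koll\'ar, \emph{Effective Nullstellensatz for arbitrary ideals}, J. Eur. Math. Soc. \textbf{1} (1999), 313--337.

\bibitem{Laz} R.~Lazarsfeld, \emph{Positivity in algebraic geometry II}, Springer-Verlag, Berlin, 2004.

\bibitem{Lipman} J.~Lipman, \emph{Adjoints of ideals in regular local rings}, with an appendix by S.~D. Cutkosky, Math. Res. Lett. \textbf{1} (1994), 739--755.

\bibitem{LS} J.~Lipman and A.~Sathaye, \emph{Jacobian ideals and a theorem of Brian\c{c}on--Skoda}, Michigan Math. J. \textbf{28} (1981), 199--222.

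\bibitem{RS} Z.~Ramos and A.~Simis, \emph{Symbolic powers of perfect ideals of codimension 2 and birational maps}, arXiv:1209.2899.

\bibitem{Wood} M.~M. Wood, \emph{Rings and ideals parametrized by binary $n$-ic forms}, arXiv:1007.5508.

\end{thebibliography}

\end{document}
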